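\documentclass[aps,prl,10pt,onecolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\def \W {\Omega}
\def \e {\varepsilon}
\def \g {\gamma}

\begin{document}
\title{Chimera patterns in the Kuramoto-Battogtokh model at arbitrary attracting coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smirnov, Osipov and Pikovsky [J. Phys. A 50, 08LT01 (2017)] represented chimeras of the
Kuramoto-Battogtokh model as periodic orbits of a reversible ordinary differential equation, and
obtained these orbits numerically and by an expansion near neutral coupling. We prove their existence
without a small parameter. A ring of any length supports a uniformly rotating chimera if and only if
the phase shift satisfies $0<|\alpha|<\pi/2$, and then it supports infinitely many. For
$1.457\le\alpha<\pi/2$, which includes the value used by Kuramoto and Battogtokh, antiphase chimeras
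exist with every spatial period. In the same range, chimeras with one synchronous region exist in an
explicit band of frequencies and on all long rings. We also prove three instability results. In
particular, at a fixed frequency in this band and weakly attracting coupling, the one-region chimera
is unstable in an infinite medium.
\end{abstract}
\maketitle

A ring of identical, nonlocally coupled oscillators can split into locked and drifting parts. This
regime was found by Kuramoto and Battogtokh (KB)~\cite{KB} and named a chimera in Ref.~\cite{AS}. In
the continuum limit it is a stationary pattern of a local order parameter~\cite{OA,Laing}. For kernels
with a few Fourier harmonics, the pattern is determined by finitely many
equations~\cite{AS,Om13,Xie}. For general kernels, Omel'chenko~\cite{Om13} described the branches that
bifurcate from incoherence, whose numerical continuation leads to chimeras. For reviews
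see~\cite{reviews}.

For the exponential kernel of KB, Smirnov, Osipov and Pikovsky~\cite{SOP} reduced the problem to a
reversible third-order ordinary differential equation (ODE). They integrated it at neutral coupling,
where the synchronous regions (SRs) shrink to points, treated weak attraction by formal perturbation
theory, and computed the remaining patterns and their spectra numerically. They left stability in an
infinite medium open. Later studies of chimera solitons~\cite{solitons} and of inhomogeneous
rings~\cite{Bolotov} also rest on expansions and numerical shooting. To our knowledge, no existence
proof at a specified phase shift has been given for this model.

This Letter gives such a proof, covering the whole range of phase shifts in which chimeras are
possible. We use the ODE of Ref.~\cite{SOP} and the classical method of topological
shooting~\cite{HM}. The new ingredient is a bound on the local wave number that improves itself and
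replaces the small parameter. We then turn to stability. The longer estimates are in the
Supplemental Material (SM) at the end. No step relies on simulation.

We take the coupling range as the unit of length and set the natural frequency to zero. On a ring of
length $L$, the order parameter $Z$ and the coupling field $H$ obey~\cite{Laing,SOP}
\begin{equation}
\partial_tZ=\tfrac12\bigl(e^{-i\alpha}H-e^{i\alpha}H^*Z^2\bigr),\qquad H''-H=-Z ,
\label{model}
\end{equation}
where $-\pi<\alpha\le\pi$ and a prime stands for $\partial_x$. For a rotating state
$Z=z(x)e^{i\W t}$, $H=h(x)e^{i\W t}$, the first equation is a quadratic equation for $z$. It implies
that $M=i\W+e^{i\alpha}h^*z$ satisfies $M^2=|h|^2-\W^2$. As in~\cite{KB,SOP}, we take the root for
which $|z|\le1$ and the locked oscillators sit at their stable phases:
\begin{equation}
M=\begin{cases}\sqrt{|h|^2-\W^2},&|h|\ge|\W|,\\
i\,\mathrm{sgn}(\W)\sqrt{\W^2-|h|^2},&|h|<|\W|.\end{cases}
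\label{root}
\end{equation}
An SR is a maximal interval on which $|h|>|\W|$. A chimera is a rotating state that has an SR and also
points with $|h|<|\W|$.

We construct two kinds of chimeras, labeled as in~\cite{SOP}. In type $A$, the classical KB pattern,
$h$ is even about a minimum and about a maximum of $|h|$, which lie half a period apart. In type $B$,
$h$ is odd about a zero and even about a maximum, which lie a quarter of a period apart. In both types
we require $|h|$ to be strictly monotone between these points. Thus one period contains exactly one SR
for type $A$, and exactly two SRs, in antiphase, for type $B$. Our existence results are the following.

\emph{(I) For any $L>0$, a chimera exists if and only if $0<|\alpha|<\pi/2$. For each such $\alpha$,
type $B$ exists with every period in $(0,3\pi/2]$. Hence the ring carries a chimera with exactly $2n$
SRs for every integer $n\ge 2L/(3\pi)$.}

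\emph{(II) Let $1.457\le\alpha<\pi/2$. Then type $B$ exists with every period. Type $A$ exists with
every sufficiently large period, and also at every frequency in the band}
\begin{equation}
\frac{\sin\alpha}{1.4}\le-\W\le\frac{\sin\alpha}{1+4\cot^2\alpha}.
\label{band}
\end{equation}
At the KB value $\alpha=1.457$ the band contains $-0.944\le\W\le-0.710$. This covers most of the window
$-0.91\lesssim\W\lesssim-0.69$ in which Ref.~\cite{SOP} found stable chimeras numerically.

The necessity in (I) is elementary. Multiplying $h-h''=z$ by $h^*$ and integrating gives
\begin{equation}
e^{i\alpha}\oint\bigl(|h|^2+|h'|^2\bigr)dx=\oint(M-i\W)\,dx .
\label{balance}
\end{equation}
A chimera has $\W\ne0$. By \eqref{root}, the right side then has a positive real part and a nonzero
imaginary part with the sign of $-\W$. So $\cos\alpha>0$ and $\W\sin\alpha<0$. Complex conjugation
reverses the signs of $\alpha$ and $\W$, so from now on $0<\alpha<\pi/2$ and $\W<0$.

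To construct the patterns, put
\[
\g=\cot\alpha,\qquad K=1+k^2=\frac{\sin\alpha}{|\W|},\qquad h=|\W|u,\qquad y=|u|^2 ,
\]
with $k>0$. We write $s=\sqrt{1-y}$ for $y\le1$ and $\mu=\sqrt{y-1}$ for $y\ge1$, and set $S=s$ and
$S=i\mu$, respectively. Then
\begin{equation}
u''=u-K(1+i\g)\frac{u}{1+S}.
\label{u}
\end{equation}
With $u=re^{i\theta}$, $p=r'$, $v=-\theta'$ and $q=yv$, this is a rescaled form of the system
of~\cite{SOP}:
\begin{equation}
p'=r(v^2-F),\qquad q'=\Gamma,\qquad
(F,\Gamma)=\begin{cases}\Bigl(\dfrac{k^2-s}{1+s},\;K\g(1-s)\Bigr),&y\le1,\\[3mm]
\Bigl(k^2+\dfrac{K\mu(\g-\mu)}{y},\;K(\g-\mu)\Bigr),&y\ge1.\end{cases}
\label{ode}
\end{equation}
The function $\Gamma$ is positive for $0<y<y_0=1+\g^2$ and negative for $y>y_0$. While $y$ increases,
\begin{equation}
d(p^2)/dy=v^2-F .
\label{energy}
\end{equation}

We shoot from the middle of the asynchronous region. The initial data are $(u,u')=(b,0)$ with $0<b<1$
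for type $A$, and $(u,u')=(0,b)$ with $b>0$ for type $B$. In both cases $q(0)=0$. Let $(K,b)$ vary in a
closed rectangle, choose a continuous function $\e(K)\in(0,k^2)$, and put $\kappa=\sqrt{k^2-\e}$. We
call an orbit \emph{admissible} if $q$ has a first positive zero $\ell$, and on $[0,\ell]$ we have
$p\ge0$ and
\begin{equation}
(1+s)v^2\le\e\quad\text{for }y\le1,\qquad\qquad v^2\le\e\quad\text{for }1\le y\le y_0 .
\label{cap}
\end{equation}
Necessarily $y(\ell)>y_0$. If $p(\ell)=0$, then $u'(\ell)=0$, and reflections at $0$ and $\ell$ produce
a chimera of period $2\ell$ (type $A$) or $4\ell$ (type $B$). Let $\Sigma$ be the set of parameters of
admissible orbits with $p(\ell)=0$, and $\mathcal O$ the set of those with $p(\ell)>0$.

In each application we will verify the following property:

\emph{($*$) Every admissible orbit satisfies \eqref{cap} strictly, starts with $p(0)>0$ or $p'(0)>0$,
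and has $p>0$ as long as $x>0$ and $y<1$.}

It implies that $p>0$ on $(0,\ell)$, that $\mathcal O$ is open, that $\mathcal O\cup\Sigma$ is closed,
and that $\ell$ is continuous on this union (SM, part A). So $\Sigma$ is compact and separates
$\mathcal O$ from the inadmissible parameters. We also use a standard fact of plane
topology~\cite{Kur}: if a compact subset of a rectangle separates two boundary points, then one of its
connected components meets both boundary arcs between these points.

Property ($*$) comes from lower bounds on $p$. On $[1,y_0]$ we have $F\ge k^2$, so \eqref{energy} and
\eqref{cap} give
\begin{equation}
p^2\ge\kappa^2(\g^2-\mu^2)\qquad(1\le y\le y_0).
\label{psync}
\end{equation}
Integrating further down, we get $p^2\ge\kappa^2\g^2+(K-\e)a(s)-s^2$ for $y\le1$, where
$a(s)=2[s-\ln(1+s)]$. The function $(1+s)a/s^2=\int_0^1 2t(1+s)(1+st)^{-1}dt$ is concave and equals
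$1$ at $s=0$. Hence, whenever $\tilde Ka(s_e)\ge s_e^2$ for some $s_e\in(0,1]$,
\begin{equation}
\tilde Ka(s)-s^2\ge\frac{\tilde K-1}{s_e}\,\frac{s^2(s_e-s)}{1+s}\qquad(0\le s\le s_e).
\label{chord}
\end{equation}
Let $K_*=1/a(1)=1.62944\ldots$, which corresponds to the soliton frequency of~\cite{SOP}. Taking
$s_e=1$, we obtain
\begin{equation}
p^2\ge\kappa^2\Bigl[\g^2+\frac{s^2(1-s)}{1+s}\Bigr]\qquad(y\le1,\ \ K-\e\ge K_*).
\label{pasync}
\end{equation}

Points of $\mathcal O$ are easy to find. Call an orbit \emph{fast} if $p(0)>0$ or $p'(0)>0$, and
$P(y)=p(0)^2-\int_{y(0)}^yF\,dy$ is positive for all $y>y(0)$. Then $p^2\ge P$, so $y\to\infty$ and $q$
returns to zero while $p>0$. The function $P$ solves \eqref{energy} with $v=0$. It therefore obeys each
lower bound that we derive for $p^2$ from \eqref{energy} and a restriction on $v$. A fast orbit thus
satisfies these bounds automatically. Our proofs of ($*$) recover the restriction from these bounds
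alone, so fast orbits belong to $\mathcal O$.

We now prove (I). Take type $B$ data, $k\ge4/3$, and $\e=\kappa^2=k^2/2$. Then $K-\e\ge17/9>K_*$. By
\eqref{psync} and \eqref{pasync}, the derivative $dq/dr=\Gamma/p$ is at most $K(1-s)/\kappa$ for $y\le1$
and at most $K/\kappa$ for $1\le y<y_0$. The phase shift has dropped out of these bounds. The power
series of $\int_0^r(1-s)\,dr$ has positive coefficients, starts at $r^3$, and sums to $1-\pi/4$ at
$r=1$. Therefore
\[
(1+s)v^2\le2\Bigl(1-\frac\pi4\Bigr)^2\frac{K^2}{\kappa^2}<\frac{K^2}{\pi^2\kappa^2}\quad(y\le1),\qquad
v\le\frac K\kappa\,\frac{r-\pi/4}{r^2}\le\frac{K}{\pi\kappa}\quad(1\le y\le y_0).
\]
Since $K/k^2\le25/16<\pi/2$, we have $K^2/(\pi\kappa)^2<\e$, and ($*$) holds for every $\g>0$.

Consider the rectangle $4/3\le k\le k_1$, $b_0\le b\le b_1$. For small $b_0$ its bottom side is
inadmissible, because \eqref{pasync} requires $b\ge\kappa\g$. For large $b_1$ its top side consists of
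fast orbits, because $F\to-1$ as $y\to\infty$. Hence a connected family of type $B$ chimeras joins
$k=4/3$ to $k=k_1$.

It remains to find their periods. Multiply \eqref{u} by $(1+i\g)u^*$, integrate, and take the real part:
\[
\int_0^\ell\bigl(|u'|^2+|u|^2\bigr)dx=K\int_0^\ell\mathrm{Re}\bigl[(1+i\g)^2(1-S)\bigr]dx
\le K\int_0^\ell|u|^2dx .
\]
The inequality holds because the integrand is $(1-\g^2)(1-s)$ for $y\le1$ and $y-(\mu-\g)^2$ for
$y\ge1$. As $u(0)=0$, Poincar\'e's inequality gives
\begin{equation}
4\ell\ge2\pi/k .
\label{period}
\end{equation}
So the period is at least $3\pi/2$ at $k=4/3$.

On the other hand, $\ell=O(1/k)$ as $k\to\infty$ at fixed $\g$, provided $\e\le k^2/2$. For the part of
the orbit with $y\le y_0$, this follows from \eqref{psync} and \eqref{pasync}. Beyond $y_0$ both $q$
and $v$ decrease. Choose $y_1>y_0$, independent of $k$, such that $F\ge3k^2/4$ on $[y_0,y_1]$. There
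$p'\le-k^2/4$ and $p\ge0$, so this part has length $O(1/k)$. For $y\ge y_1$ we have
$-q'\ge\mathrm{const}\cdot k^2$ and $q\le ky_0$, which gives the same bound. Letting $k_1\to\infty$
and using the continuity of $\ell$, we obtain every period in $(0,3\pi/2]$. Repeating a pattern of
period $L/n$ completes the proof of (I).

Statement (II) is harder, because long periods arise near $K=K_*$, where \eqref{pasync} is not
available. Now $\g<0.1143$. Part B of the SM shows that for $K\le1.4$ all type $B$ orbits are fast, and
so are type $A$ orbits with $b^2<0.06$. It also establishes ($*$) with $\e=K/15$ in two cases: for type
$B$ at all $K\ge1.4$, and for type $A$ at $1.4\le K\le1.75$ and small $b$. Note that $|u''|\le C|u|$
for bounded $K$, so $\ell\to\infty$ as $b\to0$.

For type $B$, take the rectangle $1.4\le K\le K_1$, $b_0\le b\le b_1$. Its left and top sides lie in
$\mathcal O$, and its lower right corner is inadmissible. A connected part of $\Sigma$ therefore joins
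the right side, where $\ell$ is arbitrarily small for large $K_1$, to the bottom side, where $\ell$ is
arbitrarily large for small $b_0$. This gives all periods.

For type $A$, take $1.4\le K\le1.75$ and $b_0\le b\le b_1$, with $b_1$ small and fixed. The left side
lies in $\mathcal O$. The right side is inadmissible, since there \eqref{pasync} contradicts $p(0)=0$.
So a connected part of $\Sigma$ joins the top side, where $\ell$ is bounded, to the bottom side. Letting
$b_0\to0$ gives all large periods. The band \eqref{band} is obtained in part C of the SM by the same
method, with a different restriction on $v$.

The statements on type $B$ also hold for the kernel $e^{-|x|}$ cut off at $|x|=L/2$. Its $m$th Fourier
coefficient differs from that of $G=(1-\partial_x^2)^{-1}$ by the factor $2[1-(-1)^me^{-L/2}]$. A type
$B$ pattern of period $L/n$ contains only odd multiples of the harmonic $n$. On these the factor is a
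positive constant, which only rescales $h$ and $\W$.

Next we consider stability. A perturbation $\zeta$ of $z$ obeys
\begin{equation}
\partial_t\zeta=-M\zeta+NG\zeta,\qquad Nw=\tfrac12\bigl(e^{-i\alpha}w-e^{i\alpha}z^2w^*\bigr).
\label{lin}
\end{equation}
We regard $M(x)$ and $N(x)$ as real $2\times2$ matrices, so that $\|N\|\le1$ and
$\mathrm{tr}\,N=\cos\alpha$. The essential spectrum lies in the closed left half-plane~\cite{Om13}. By
instability we mean an eigenvalue $\lambda$ with $\mathrm{Re}\,\lambda>0$ and a bounded eigenfunction.

\emph{(III) For any $L>0$ and $0<\alpha<\pi/2$, all rotating states with sufficiently small $|\W|$ are
unstable on the ring.} By \eqref{period}, this includes the chimeras of (I) for all large $n$.

To see this, take a sequence of states with $\W\to0$. The imaginary part of \eqref{balance} gives
$\sin\alpha\,\|h\|_{H^1}^2\le|\W|L$, so $M\to0$ uniformly. Along a subsequence, $N$ converges weakly to
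a matrix function $\bar N$ with trace $\cos\alpha$. The unstable eigenvalues are the zeros of
$\det[1-G^{1/2}(\lambda+M)^{-1}NG^{1/2}]$ in the right half-plane. Since $G^{1/2}$ is a Hilbert-Schmidt
operator, the operator in this determinant converges in trace norm. The determinant thus tends, locally
uniformly, to $\det(1-T/\lambda)$ with $T=G^{1/2}\bar NG^{1/2}$. By Lidskii's theorem~\cite{Simon},
the eigenvalues of $T$ sum to $\mathrm{tr}\,T=\cos\alpha\sum_m[1+(2\pi m/L)^2]^{-1}>0$. One of them has
a positive real part, and by Hurwitz's theorem the corresponding zero persists. So no such sequence
consists of stable states, which proves (III).

For an infinite medium we compare the signs of an Evans function at $\lambda=0$ and $\lambda=\infty$, a
device familiar from the theory of nonlinear waves~\cite{Evans}. Consider an even chimera of period $L$
for which $|h|$ crosses $|\W|$ transversally, as it does in all patterns constructed above. For real
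$\lambda>0$, the field $w=G\zeta$ satisfies
\begin{equation}
w''=w-(\lambda+M)^{-1}Nw .
\label{eig}
\end{equation}
We have $|\lambda+M|\ge|M|$, and $1/|M|$ is integrable. So the solutions depend continuously on
$\lambda\in[0,\infty]$. At $\lambda=0$ there are two periodic solutions, $ih$ and $h'$. Let $\Delta$ be
the sum of the two remaining Floquet multipliers. When $h$ has no zeros, $\Delta$ is the trace of the
linearized Poincar\'e map of \eqref{ode}.

\emph{(IV) For any $0<\alpha<\pi/2$, such a chimera is modulationally unstable if $\Delta<2$.} In
particular, symmetric chimeras at the centers of the islands of the Poincar\'e map studied
in~\cite{SOP} cannot be stable in an infinite medium.

Indeed, the monodromy matrix $\mathcal M(\lambda)$ of \eqref{eig} is real and has determinant one. By
reflection symmetry it is conjugate to its inverse. Hence
$E(\lambda)=e^{-2i\vartheta}\det[\mathcal M(\lambda)-e^{i\vartheta}]$ is real for real $\vartheta$, and
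\[
E(0)=(2\cos\vartheta-2)(2\cos\vartheta-\Delta),\qquad E(\infty)=(2\cos\vartheta-2\cosh L)^2 .
\]
For each small $\vartheta\ne0$ these values have opposite signs. So $E$ vanishes at some $\lambda>0$,
which gives a growing Bloch mode.

For the classical pattern near neutral coupling, no assumption on $\Delta$ is needed.

\emph{(V) Fix $\W\in(-1,-5/7]$. For $\alpha$ close enough to $\pi/2$, the type $A$ chimeras constructed
in the band \eqref{band} at this frequency have a real positive eigenvalue, with an eigenfunction of
twice their period.}

Here we take $h(0)>0$. Let $w_1$ and $w_2$ solve \eqref{eig} with $w_1(0)=1$, $w_2(0)=i$ and zero
initial derivatives, and put $D(\lambda)=\mathrm{Im}[w_1^*(\ell)w_2(\ell)]$. Then
$D(\infty)=\cosh^2\ell>0$. At $\lambda=0$ we have $w_2=ih/h(0)$, so $D(0)$ has the sign of $\xi(\ell)$,
where $\xi=\mathrm{Re}(e^{-i\theta}w_1)$ is the variation of $r$. Part D of the SM shows that
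$\xi(\ell)<0$: raising the minimum of $|h|$ lowers its maximum. Hence $D$ has a positive zero. At this
zero, a nontrivial real combination of $w_1$ and $w_2$ vanishes at $\ell$. Its continuation, even about
$0$ and odd about $\ell$, is the required eigenfunction.

In summary, we have determined exactly for which phase shifts the KB ring supports rotating chimeras,
and the answer does not depend on its length. We have also proved that the classical one-SR chimera
exists at the phase shift where it was discovered. At weakly attracting coupling, and for the
frequencies in (V), it is unstable as soon as the ring holds two copies of it. In this regime, this
answers the question of Ref.~\cite{SOP} about the infinite medium.

Several problems remain. The thresholds in (III) and (V), and the smallest period of type $A$ in (II),
are not explicit. In particular, we do not prove that type $A$ exists at the ring length used by KB, or
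that it is unstable on the line at $\alpha=1.457$. Results (III) and (V) confirm only part of the
numerical finding of~\cite{SOP} that patterns with several SRs are unstable. Finally, we do not know
whether type $B$ exists with every period for all $\alpha$.

\begin{center}\textbf{Supplemental Material}\end{center}

\emph{A. Consequences of ($*$).} An admissible orbit has $p>0$ for $y<1$, $x>0$, by ($*$), and for
$1\le y<y_0$ by \eqref{psync}. It reaches $y_0$ at some $x_0<\ell$, because $q$ grows until then. There
$p'\le-\kappa^2r<0$, so $p(x_0)>0$. A zero of $p$ in $(x_0,\ell)$ would be a minimum of $p$, with $p'=0$
and $p''=2q\Gamma/r^3<0$, which is impossible. Thus $p>0$ on $(0,\ell)$, and $q'(\ell)<0$.

The right side of \eqref{u} is continuous, bounded by $C|u|$, and smooth except at $y=1$. The orbit
crosses this level with $p>0$. With $r$ as the independent variable, the system is Lipschitz in $(p,q)$
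there. So the orbit is the only solution with its initial data, up to a point beyond $\ell$. By the
Arzel\`a-Ascoli theorem, solutions with nearby parameters are $C^1$-close to it. For type $B$ we also
have $p=b+O(x^2)$ and $v=O(x)$ near $x=0$, uniformly in the parameters. Since the inequalities are
strict, $\mathcal O$ is open and $\ell$ is continuous on $\mathcal O\cup\Sigma$.

Now let a sequence of admissible parameters converge. A subsequence of the orbits converges in $C^1$ on
bounded intervals. Suppose that $\ell\to\infty$ along it. Then the limit has $p\ge0$ and
$0\le q\le\sqrt\e\,y_0$ for all $x$, and $y$ tends to some $y_\infty\in(0,\infty]$. If $y_\infty\ne y_0$,
then $q'$ has a nonzero limit. If $y_\infty=y_0$, then $\limsup p'\le-\kappa^2$. Both are impossible, so
we may assume that $\ell$ converges. The limit orbit inherits the non-strict inequalities, as well as
$q(\ell)=0$ and $y(\ell)\ge y_0$. As above, it crosses $y_0$ with $p>0$. So $q$ first increases and then
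decreases strictly, and the orbit is admissible.

\emph{B. Estimates for long periods.} In parts B and C, $\g<0.1143$. Let first $K\le1.4$. On $[0,1]$ the
function $F$ increases and exceeds $-1/2$, and $\int_0^1F\,dy=K/K_*-1<-0.14$. For $y\ge1$, the bound
$\mu/y\le1/2$ gives $F=K(1+\g\mu)/y-1\le1.4/y-0.919$. Hence
\[
\int_1^yF\,dy\le1.4\ln\frac{1.4}{0.919}-0.481<0.11 .
\]
If $y(0)<0.06$, then $\int_{y(0)}^yF\,dy$ is negative for $y\ge1$, and by convexity also for
$y(0)<y<1$. Moreover $F(y(0))<0$. So these orbits are fast.

Now take $K\ge1.4$ and $\e=K/15$, and let $s_e$ be the initial value of $s$. It equals $1$ for type $B$
and is close to $1$ for type $A$ with small $b$. We claim that admissible orbits satisfy
\begin{equation}
p^2\ge c\,\frac{s^2(s_e-s)}{1+s}\qquad(y\le1),
\label{c}
\end{equation}
with $c=0.39$ for $K\le1.75$ and $c=\kappa^2$ for $K>1.75$. The second case follows from \eqref{pasync}.

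In the first case, use $a$ as the variable, and put $a_e=a(s_e)$, $K_e=s_e^2/a_e$ and $P_e=K_ea-s^2$. By
\eqref{energy},
\[
\frac{d(p^2+s^2)}{da}=K-(1+s)v^2\in[K-\e,K].
\]
A function whose slope varies by at most $\e$ lies at most $\e a(a_e-a)/a_e$ below its chord over
$[0,a_e]$. Since $p^2\ge0$ at both ends, $p^2\ge P_e-\e a(a_e-a)/a_e$. Also
$d^2(s^2)/da^2=(1+s)/(2s)\ge1$, so $P_e\ge a(a_e-a)/2$. Thus $p^2\ge(1-2\e/a_e)P_e$. By \eqref{chord},
inequality \eqref{c} holds with the constant $(1-2\e/a_e)(K_e-1)/s_e$. At $s_e=1$ this constant is at
least $(1-7K_*/30)(K_*-1)>0.39$. The same is true for $s_e$ near $1$, which proves the claim.

From \eqref{c} and $|dq/ds|=K\g s(1-s)/(rp)$ we obtain
\[
q\le\frac{K\g}{\sqrt c}\,(1-s)\,I\Bigl(\frac{s_e-s}{1-s}\Bigr),\qquad
I(\sigma)=\int_0^\sigma\sqrt{\frac{1-t}{\sigma-t}}\,dt .
\]
The function $I$ is continuous and $I(1)=1$. The Cauchy-Schwarz inequality gives
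$I^2\le4\sigma(1-2\sigma/3)\le3/2$. Thus $I/\sqrt{1+s}\le1$ for $s\ge1/2$, while $I\le1.02$ for $s\le1/2$
if $s_e$ is near $1$. By \eqref{psync}, the further growth of $q$ on $1\le y\le y_0$ is at most
\begin{equation}
\frac K\kappa\int_0^\g\mu\sqrt{\frac{\g-\mu}{\g+\mu}}\,d\mu=\Bigl(1-\frac\pi4\Bigr)\frac{K\g^2}{\kappa}.
\label{gain}
\end{equation}
So both left sides in \eqref{cap} are at most $V^2$, where $V=K\g\,(1.02/\sqrt c+0.215\g/\kappa)$. For
$K\le1.75$ we have $\kappa>0.553$, hence $V<1.68K\g$ and $V^2/\e<0.97$. For $K>1.75$ we have
$V<1.05K\g/\kappa$, hence $V^2/\e<0.22K/(14K/15-1)<1$. The conditions on $p$ in ($*$) follow from
\eqref{c} and \eqref{energy}.

\emph{C. The frequency band.} Condition \eqref{band} means $4\g^2\le k^2\le0.4$. Fix such a $k$, take
type $A$ data, and put $\e=0.64k^2$, so that $\kappa=0.6k$. We replace the first inequality in
\eqref{cap} by
\begin{equation}
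q\le10\g U\quad\text{for }y<1,\qquad U=rp/s=-s' .
\label{cap2}
\end{equation}
We will show that this inequality is strict for $x>0$, and that $(10\g U-q)'>0$ at $x=0$. Since
$U\to\infty$ as $y\to1$, part A then applies without change.

Put $\delta=100\g^2<1.31$, $d=K/10\in(0.1,0.14]$, $m=1-d$ and $\Psi=p^2/s^2$. On an admissible orbit $p$
cannot vanish on an interval with $y<1$, because $q$ grows there. So $\Psi$ is a function of $s$. By
\eqref{energy} and \eqref{cap2},
\begin{equation}
s\,d\Psi/ds=2(F-v^2-\Psi)\ge2F-2(1+\delta/y)\Psi .
\label{psi}
\end{equation}
Substitution shows that $\Psi_*=(1-s)(k^2-ms)/(1+\delta)$ satisfies the opposite strict inequality
exactly when
\[
(k^2-ms)(1+3s)+m(1-s^2)>2d(1+\delta).
\]
This holds for $0<s\le k^2/m$: the left side is at least $m-k^4/m>0.67$, and the right side is less than
$0.65$. By \eqref{psync}, $\Psi\to\infty$ as $s\to0$. Hence $\Psi$ cannot meet $\Psi_*$ in this range,
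and $\Psi_*<0$ beyond it. We conclude that $\Psi>\Psi_*$ on $(0,s_e]$. In particular $s_e>k^2/m$,
because $\Psi(s_e)=0$.

Equations \eqref{ode} give $sU'=\Psi+yv^2-(1-s)(k^2-s)$. Wherever \eqref{cap2} is an equality,
including at $x=0$, we have $yv^2=\delta\Psi$. There $\Psi>\Psi_*$ yields $U'>d(1-s)$, that is,
$(10\g U-q)'>0$. So \eqref{cap2} is strict for $x>0$. It follows that $p'(0)>0$, and that $p>0$ for
$x>0$, $y<1$.

It remains to bound $v$ on $[1,y_0]$. For $s\le k^2$, the inequality $\Psi>\Psi_*$ gives
$|dq/ds|\le K\g\sqrt{(1+\delta)/(k^2-ms)}$. This range contributes at most
$2K\g k\sqrt{1+\delta}/(1+\sqrt d)<2.31K\g k$ to $q$. For $s\ge k^2$, integrating \eqref{energy} from the
starting point gives
\[
p^2\ge\int_s^{s_e}\frac{2t(t-k^2)}{1+t}\,dt\ge\frac{s}{1+s}\,R,\qquad R=(s_e-k^2)^2-(s-k^2)^2 .
\]
So $|dq/ds|\le K\g\sqrt{s(1-s)/R}\le K\g/(2\sqrt R)$, and this range contributes at most $\pi K\g/4$.
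Adding \eqref{gain}, we find on $[1,y_0]$
\[
v/k\le(1+k^2)\bigl(2.31\g+0.786\,\g/k+0.358\,\g^2/k^2\bigr).
\]
Replace $\g$ by its upper bound $\min(k/2,\,0.1143)$. The right side then increases in $k$ up to
$k=0.2286$ and is convex afterwards. It is below $0.786$ at $k=0.2286$ and below $0.586$ at $k^2=0.4$.
Thus $v<0.8k=\sqrt\e$, and ($*$) holds.

Orbits with small $b$ are fast by part B, and the orbit with $s_e=k^2$ is inadmissible. Some
intermediate $b$ therefore lies in $\Sigma$. This completes the proof of (II).

\emph{D. The sign of $\xi(\ell)$.} Consider the solutions of part C as $\g\to0$ at fixed $\W$, so that $k$
has a positive limit. Constants $C$ below do not depend on $\g$, and $\asymp$ denotes two-sided bounds
with such constants. Part C gives $q\le C\g$, and part B gives $b^2\ge0.06$. Hence $v\le C\g$.

Let $y_m=y(\ell)$. Since $p'(\ell)\le0$, we have $F(y_m)\ge0$. So $y_m$ is bounded, and so is
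$p^2=\int_y^{y_m}(F-v^2)\,dy$. From $\int_{y>y_0}K(\mu-\g)p^{-1}dr=q(x_0)\to0$ we then get $y_m\to1$.
Thus $p^2-(Ka-s^2)\to0$ uniformly for $y\le1$. The function $Ka-s^2$ vanishes at $s=0$, increases up to
$s=k^2$, and then decreases. Since $s_e>k^2$ and $p(0)=0$, the point $s_e$ tends to the positive zero of
the limiting function, where $F<0$. Near $y=1$ we have $F\ge k^2/2$. It follows that
\[
p^2\asymp(y-b^2)(y_m-y),\qquad p\asymp\min(x,\ell-x),\qquad \ell\asymp p'(0)\asymp-p'(\ell)\asymp1 .
\]
These bounds make $\Gamma_r=d\Gamma/dr$ integrable along the orbit, uniformly in $\g$. With
$\mu_m^2=y_m-1\ge\g^2$,
\[
\int_0^\ell|\Gamma_r|\,dx=K\g\int_0^{s_e}\frac{ds}p+K\int_0^{\mu_m}\frac{d\mu}p
\le C\int_0^{s_e}\frac{\g\,ds}{\sqrt{(s_e-s)(s^2+\g^2)}}
+C\int_0^{\mu_m}\frac{d\mu}{\sqrt{\mu_m^2-\mu^2}}\le C .
\]

At $\lambda=0$, Eq.~\eqref{eig} is the variational equation of \eqref{u}. For the variations $\xi$ of $r$
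and $\eta$ of $q$, it reads
\[
\xi''=\partial_r\bigl(q^2r^{-3}-rF\bigr)\,\xi+2qr^{-3}\eta,\qquad \eta'=\Gamma_r\,\xi ,
\]
with $\xi(0)=1$ and $\xi'(0)=\eta(0)=0$. The pair $(p,\Gamma)$ solves the same system. So the absolutely
continuous function $J=\xi'p-\xi p'$ obeys
\[
J'=2qr^{-3}(\eta p-\xi\Gamma).
\]
Put $X=\max|\xi|$. Then $|\eta|\le CX$ and $|J-J(0)|\le C\g X$. On a fixed short interval $[0,x_1]$ the
coefficients are bounded, so $|\xi|\le C$ there. For $x\ge x_1$, integrating $(\xi/p)'=J/p^2$ and using
$p\asymp\ell-x$ gives $|\xi|\le C(1+\max|J|)$. Hence $X\le C+C\g X$, and $X\le C$ for small $\g$. Finally,
\[
-\xi(\ell)\,p'(\ell)=J(\ell)=J(0)+O(\g)=-p'(0)+O(\g)<0 .
\]
Since $p'(\ell)<0$, we get $\xi(\ell)<0$. This completes the proof of (V).

\end{document}
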